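\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\kinv}{k_{\mathrm{inv}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{An elementary proof of stochastic averaging for the spatial logistic model
in a Glauber environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
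Friesen and Kondratiev proved an averaging principle for an infinite logistic population in
$\R^d$ whose mortality depends on a Glauber dynamics running at speed $1/\e$. We give a short
proof of their theorem, including existence and uniqueness of the evolutions that it compares.
After integration in time, the correlation functions solve the Kirkwood--Salsburg equation of
the environment up to an error $O(\e)$. Hence the population solves the averaged equation up to
an error $O(\e)$, and Osgood's inequality gives convergence on every bounded time interval.
No semigroup theory, perturbation series or ergodic theorem is used. The proof also removes the
smallness condition on the coupling constant and gives a polynomial rate of convergence.
\end{quote}

\section{Introduction}

\subsection{General introduction}
A population whose environment changes much faster than it does should feel only the
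equilibrium average of that environment. For Markov processes there is a general theory of such
limits \cite{Kur73,Kur92}. Infinite birth-and-death systems in the continuum are usually
described by the correlation functions of their one-dimensional distributions, and averaging
then becomes a question about an infinite hierarchy of linear equations. Friesen and Kondratiev
answered it for a class of models with high mortality in \cite{FK17a}, and for the spatial
logistic model with arbitrary mortality in \cite{FK17b}. The second result is the subject of
this paper.

\subsection{The model}
Let $\Gamma^+$ and $\Gamma^-$ be two copies of the space of locally finite subsets of $\R^d$.
In a configuration $\gamma=(\gamma^+,\gamma^-)\in\Gamma^2:=\Gamma^+\times\Gamma^-$, the set
$\gamma^+$ is the population and $\gamma^-$ is the environment. We omit the braces around single
points in unions and differences. An individual $x\in\gamma^+$ dies at rate
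\[
 m(x,\gamma)=m+\sum_{y\in\gamma^+\setminus x}a^-(x-y)+g\sum_{y\in\gamma^-}b^-(x-y)
\]
and disperses offspring according to a kernel $a^+$. This gives the operator
\begin{align*}
 (L^SF)(\gamma)&=\sum_{x\in\gamma^+}m(x,\gamma)\big(F(\gamma^+\setminus x,\gamma^-)-F(\gamma)\big)\\
 &\quad+\sum_{y\in\gamma^+}\int_{\R^d}a^+(x-y)\big(F(\gamma^+\cup x,\gamma^-)-F(\gamma)\big)dx .
\end{align*}
With $E_\psi(x,\gamma^-)=\sum_{y\in\gamma^-}\psi(x-y)$, the environment is governed by
\begin{align*}
 (L^EF)(\gamma)&=\sum_{x\in\gamma^-}\big(F(\gamma^+,\gamma^-\setminus x)-F(\gamma)\big)\\
 &\quad+z\int_{\R^d}e^{-E_\psi(x,\gamma^-)}\big(F(\gamma^+,\gamma^-\cup x)-F(\gamma)\big)dx .
\end{align*}
The joint dynamics corresponds to $L_\e=L^S+\frac1\e L^E$, where $\e>0$.

\subsection{Assumptions}
We work under the two standing assumptions of \cite{FK17b}. For finite $\eta^+\subset\R^d$ put
$E^\pm(\eta^+)=\sum_{x\in\eta^+}\sum_{y\in\eta^+\setminus x}a^\pm(x-y)$.
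\begin{enumerate}
 \item[(E)] The activity $z$ is positive, the potential $\psi\ge0$ is even, and $1-e^{-\psi}$ is
 integrable. With $C_\psi(\alpha)=\exp(e^\alpha\|1-e^{-\psi}\|_{L^1})$, some $\alpha_*^-\in\R$
 satisfies
 \begin{equation}\label{E}
  q:=ze^{-\alpha_*^-}C_\psi(\alpha_*^-)<1 .
 \end{equation}
 \item[(S)] The constants $m,g$ are non-negative. The kernels $a^\pm,b^-\ge0$ are even, bounded
 and integrable. For some $\vartheta>0$ and $\lambda\ge0$,
 \begin{equation}\label{S}
  E^+(\eta^+)\le\vartheta E^-(\eta^+)+\lambda|\eta^+| .
 \end{equation}
\end{enumerate}
We need \eqref{S} only for almost every finite $\eta^+$. Essentially bounded kernels are
therefore covered by choosing bounded representatives.

\subsection{Statistical Markov evolutions}
A state is a probability measure on a configuration space, and we write
$\langle F,\mu\rangle=\int F\,d\mu$. States evolve by the Fokker--Planck equation
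\begin{equation}\label{FP}
 \langle F,\mu_t^\e\rangle=\langle F,\mu_0\rangle+\int_0^t\langle L_\e F,\mu_s^\e\rangle\,ds,
 \qquad F\in\mathcal{FP}(\Gamma^2),\ t\ge0,
\end{equation}
whose test functions are defined in Section 2. Let $\rho$ be the density of the Gibbs measure
with activity $z$ and potential $\psi$. The averaged operator $\overline L$ acts on functions of
$\gamma^+$. It is obtained from $L^S$ by deleting the sum over $\gamma^-$ in $m(x,\gamma)$ and
replacing $m$ by
\[
 \overline m=m+g\rho\|b^-\|_{L^1}.
\]
(In \cite{FK17b} the kernel is normalized by $\|b^-\|_{L^1}=1$.) The averaged equation is
\begin{equation}\label{FPbar}
 \langle F,\overline\mu_t\rangle=\langle F,\mu_0^+\rangle
 +\int_0^t\langle\overline LF,\overline\mu_s\rangle\,ds,
 \qquad F\in\mathcal{FP}(\Gamma^+),\ t\ge0 .
\end{equation}

\subsection{Aim of this work}
The main result of \cite{FK17b}, Theorem 3.11 there, says that for small $g$ the
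$\Gamma^+$-marginal of $\mu_t^\e$ converges to $\overline\mu_t$. Building on
\cite{KK15,Fri16}, its proof constructs local solutions from analytic semigroups and Ovsyannikov
series, shows by means of auxiliary evolutions that they define states, and continues them in
time. It then combines the ergodicity of the environment \cite{FK17a} with a limit theorem of
Kurtz \cite{Kur73}, passes to the limit in each term of the series, and repeats this on
successive time intervals.

We replace this scheme by three direct estimates.
\begin{enumerate}
 \item[(i)] A linear differential inequality bounds the correlation functions in finite volume,
 uniformly in the volume and in $\e$. Global existence follows by compactness.
 \item[(ii)] Osgood's inequality shows that a bounded approximate solution of the hierarchy stays
 close to an exact one on any bounded time interval. This serves for both uniqueness and
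 convergence.
 \item[(iii)] The Kirkwood--Salsburg contraction, applied once to the time integral of the
 correlation function, shows that the marginal is an approximate solution of the averaged
 hierarchy.
\end{enumerate}
Besides standard facts of analysis and probability we use two classical results, Lenard's
characterization of correlation functions and the Kirkwood--Salsburg equation for the Gibbs
measure. Both are stated in Section 2, and neither concerns dynamics.

Several ideas are borrowed. The use of \eqref{S} to absorb the birth term into the death term,
and the comparison with an exponential function of $|\eta^+|$, are due to Kondratiev and Kozitsky
\cite{KK15} and appear also in \cite{FK17b}. The compactness argument is the usual one for the
thermodynamic limit \cite{Rue70}. Turning an a priori bound in a stronger norm into an Osgood
condition \cite{Osg98} is in the spirit of Yudovich's uniqueness proof for the Euler equations
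\cite{Yud63}. Kondratiev and Oliveira \cite{KO03} observed that the Kirkwood--Salsburg equation
is the stationary equation of the Glauber dynamics. Integrating in time to make the fast variable
stationary is the idea behind the occupation measures of Kurtz \cite{Kur92}.

\subsection{Structure of the work}
Section 2 fixes notation and derives the hierarchy. The theorems are stated in Section 3.
Section 4 proves existence and uniqueness, and Section 5 proves the averaging principle.

\section{Harmonic analysis on the configuration space}

\subsection{Correlation functions}
We follow \cite{KK02}. Let $\Gamma_0^\pm$ be the space of finite subsets of $\R^d$, with the
measure
\[
 \int_{\Gamma_0^\pm}G(\xi)\,d\xi
 =G(\emptyset)+\sum_{n\ge1}\frac1{n!}\int_{\R^{dn}}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
On $\Gamma_0^2=\Gamma_0^+\times\Gamma_0^-$ we use the product measure $d\eta$. Set operations are
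taken componentwise, $|\eta|=|\eta^+|+|\eta^-|$, and $\pair Gk=\int Gk\,d\eta$. Counting subsets
gives, for non-negative or integrable $H$,
\begin{equation}\label{IBP}
 \int\sum_{\xi\subset\eta}H(\eta\setminus\xi,\xi)\,d\eta=\iint H(\eta,\xi)\,d\eta\,d\xi .
\end{equation}
For a ball $\Lambda\subset\R^d$ let
$\Gamma_\Lambda^2=\{\eta\in\Gamma_0^2:\eta^\pm\subset\Lambda\}$. The space $B_{bs}$ consists of
the bounded measurable functions that vanish outside some set
$\{\eta\in\Gamma_\Lambda^2:|\eta|\le N\}$. Put
\[
 (KG)(\gamma)=\sum_{\eta\Subset\gamma}G(\eta),\qquad\mathcal{FP}(\Gamma^2)=K(B_{bs}),
\]
where $\eta$ runs over the finite subconfigurations of $\gamma$. A state $\mu$ has correlation
function $k_\mu\ge0$ if $\langle KG,\mu\rangle=\pair G{k_\mu}$ for all $G\in B_{bs}$. By monotone
convergence this extends to all $G$ with $\pair{|G|}{k_\mu}<\infty$. Define
\[
 \|k\|_\alpha=\esssup_\eta|k(\eta)|e^{-\alpha|\eta|},\qquad
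 \Lb=\bigcap_{\alpha\in\R}L^1(\Gamma_0^2,e^{\alpha|\eta|}d\eta),
\]
and let $\mathcal P$ be the set of states with $\|k_\mu\|_\alpha<\infty$ for some $\alpha\in\R$.
The one-component classes $\mathcal{FP}(\Gamma^+)$ and $\mathcal P_+$ are defined in the same
way. The $\Gamma^+$-marginal of $\mu\in\mathcal P$ has correlation function
$k_\mu(\cdot,\emptyset)$.

\begin{Proposition}[{\cite{Len73,Len75}; \cite[Theorems 6.1, 6.2 and Remark 6.3]{KK02}}]
\label{Lenard}
 Suppose that $\|k\|_\alpha<\infty$ for some $\alpha$, that $k(\emptyset,\emptyset)=1$, and that
 $\pair Gk\ge0$ for every $G\in B_{bs}$ with $KG\ge0$. Then $k=k_\mu$ for exactly one state
 $\mu$.
\end{Proposition}
This is the usual statement for the one-particle space $\R^d\times\{+,-\}$.

\subsection{The hierarchy}
Let $M(\eta)=\sum_{x\in\eta^+}m(x,\eta)$ and $e_x(\xi)=\prod_{y\in\xi}(e^{-\psi(x-y)}-1)$.
We define
\[
 L_\e^\Delta=L^{\Delta,S}+\tfrac1\e L^{\Delta,E},\qquad
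 L^{\Delta,S}=-M+A+B,\qquad L^{\Delta,E}=-|\eta^-|+Q,
\]
where functions act by multiplication and
\begin{align*}
 (Ak)(\eta)&=\sum_{x\in\eta^+}\sum_{y\in\eta^+\setminus x}a^+(x-y)k(\eta^+\setminus x,\eta^-),\\
 (Bk)(\eta)&=\sum_{x\in\eta^+}\int_{\R^d}\Big(a^+(x-y)k(\eta^+\setminus x\cup y,\eta^-)
   -a^-(x-y)k(\eta^+\cup y,\eta^-)\\
 &\hspace{7cm}-gb^-(x-y)k(\eta^+,\eta^-\cup y)\Big)dy,\\
 (Qk)(\eta)&=z\sum_{x\in\eta^-}e^{-E_\psi(x,\eta^-\setminus x)}
   \int_{\Gamma_0^-}e_x(\xi)k(\eta^+,\eta^-\setminus x\cup\xi)\,d\xi .
\end{align*}
Suppose that $|k|\le w$, where $w(\eta)=e^{\alpha^+|\eta^+|+\alpha^-|\eta^-|}$. Since
$\int|e_x(\xi)|e^{\alpha^-|\xi|}d\xi=C_\psi(\alpha^-)$, we can read off
\begin{equation}\label{bounds}
 |Ak|\le e^{-\alpha^+}E^+w,\qquad |Bk|\le C|\eta^+|w,\qquad
 |Qk|\le ze^{-\alpha^-}C_\psi(\alpha^-)|\eta^-|w .
\end{equation}
As the kernels are bounded, it follows that
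\begin{equation}\label{LS}
 |L^{\Delta,S}k|\le C|\eta^+|\,|\eta|\,w .
\end{equation}
Here $C$ depends only on $\alpha^\pm$ and on the coefficients of $L^S$. The next computation is
standard, see \cite{FKO13}.

\begin{Lemma}\label{duality}
 For every $\e>0$ and $G\in B_{bs}$ there is $\widehat G\in\Lb$ such that, for all
 $\mu\in\mathcal P$, the function $L_\e KG$ is $\mu$-integrable and
 \[
  \langle L_\e KG,\mu\rangle=\pair{\widehat G}{k_\mu}=\pair G{L_\e^\Delta k_\mu}.
 \]
\end{Lemma}
\begin{proof}
 The death of $x$ removes from $KG$ the terms containing $x$, and its birth adds them. Hence
 \begin{equation}\label{LKG}
 \begin{split}
  (L_\e KG)(\gamma)=\sum_{\eta\Subset\gamma}\bigg[
  &-\Big(\sum_{x\in\eta^+}m(x,\gamma)+\frac{|\eta^-|}\e\Big)G(\eta)
   +\sum_{y\in\gamma^+}\int a^+(x-y)G(\eta^+\cup x,\eta^-)\,dx\\
  &+\frac z\e\int e^{-E_\psi(x,\gamma^-)}G(\eta^+,\eta^-\cup x)\,dx\bigg].
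 \end{split}
 \end{equation}
 Split each sum over $y\in\gamma^\pm$, including those in $m(x,\gamma)$, according to whether
 $y\in\eta^\pm$. In the last term insert
 \[
  e^{-E_\psi(x,\gamma^-)}=e^{-E_\psi(x,\eta^-)}\sum_{\xi\Subset\gamma^-\setminus\eta^-}e_x(\xi).
 \]
 Then \eqref{LKG} takes the form
 $\sum_{\eta\Subset\gamma}\sum_{\xi\Subset\gamma\setminus\eta}H(\eta,\xi)$. Since $G\in B_{bs}$
 and $a^\pm$, $b^-$, $1-e^{-\psi}$ are integrable, we have
 $\iint|H|e^{\alpha(|\eta|+|\xi|)}d\eta\,d\xi<\infty$ for every $\alpha$. The same holds with all
 terms replaced by their absolute values, which justifies the rearrangement $\mu$-almost surely.
 So $L_\e KG=K\widehat G$ with $\widehat G(\eta)=\sum_{\xi\subset\eta}H(\eta\setminus\xi,\xi)$.
 By \eqref{IBP}, $\widehat G\in\Lb$ and
 \[
  \langle L_\e KG,\mu\rangle=\pair{\widehat G}{k_\mu}
  =\iint H(\eta,\xi)k_\mu(\eta\cup\xi)\,d\eta\,d\xi .
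 \]
 In the birth terms, use \eqref{IBP} once more to merge $x$ with $\eta$. The death terms internal
 to $\eta$ give $-M-|\eta^-|/\e$, the births with parent $y\in\eta^+$ give $A$, the three sums
 over $y\notin\eta^\pm$ give $B$, and the last term gives $Q/\e$.
\end{proof}

\subsection{The Gibbs measure}
Condition \eqref{E} implies $z\|1-e^{-\psi}\|_{L^1}<1/e$, which is the classical low-activity
condition.

\begin{Proposition}[{\cite[Section 4.2]{Rue69}; see also \cite{Jan19}}]\label{Gibbs}
 Under (E) there is a unique Gibbs measure with activity $z$ and potential $\psi$. Its
 correlation function satisfies $\kinv(\emptyset)=1$, $\kinv(\{y\})=\rho$ for a constant $\rho$,
 $0\le\kinv(\eta^-)\le z^{|\eta^-|}$, and the Kirkwood--Salsburg equation
 \[
  \kinv(\eta^-\cup x)=ze^{-E_\psi(x,\eta^-)}\int_{\Gamma_0^-}e_x(\xi)\kinv(\eta^-\cup\xi)\,d\xi .
 \]
\end{Proposition}
Summing this equation over the choice of the distinguished point gives $L^{\Delta,E}\kinv=0$.

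\section{Statement of the results}
Conditions (E) and (S) are assumed from now on.

\subsection{Joint dynamics}
\begin{Definition}\label{solution}
 A solution of \eqref{FP} is a family $(\mu_t^\e)_{t\ge0}\subset\mathcal P$ which satisfies
 \eqref{FP} and for which every $T>0$ admits an $\alpha$ with
 $\sup_{t\le T}\|k_{\mu_t^\e}\|_\alpha<\infty$. Solutions of \eqref{FPbar} are defined likewise.
\end{Definition}

\begin{Theorem}\label{joint}
 For every $\e>0$ and $\mu_0\in\mathcal P$, equation \eqref{FP} has exactly one solution, and
 $t\mapsto\langle F,\mu_t^\e\rangle$ is continuously differentiable for
 $F\in\mathcal{FP}(\Gamma^2)$. Choose $C_0$, $\alpha^+\ge\log\vartheta$ and $\alpha^-$ such that
 $k_{\mu_0}(\eta)\le C_0e^{\alpha^+|\eta^+|+\alpha^-|\eta^-|}$. Then
 \begin{equation}\label{Ruelle}
  k_{\mu_t^\e}(\eta)\le w_t(\eta):=C_0e^{(\alpha^++\kappa t)|\eta^+|}z_t^{|\eta^-|},
  \qquad t\ge0,
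 \end{equation}
 where $\kappa=\|a^+\|_{L^1}+\lambda/\vartheta$ and $z_t=z+(e^{\alpha^-}-z)e^{-t/\e}$.
\end{Theorem}

\subsection{Averaged dynamics}
\begin{Theorem}\label{averaged}
 For every $\mu_0^+\in\mathcal P_+$, equation \eqref{FPbar} has exactly one solution, and
 $t\mapsto\langle F,\overline\mu_t\rangle$ is continuously differentiable for
 $F\in\mathcal{FP}(\Gamma^+)$.
\end{Theorem}

\subsection{Stochastic averaging principle}
\begin{Theorem}\label{main}
 Let $\mu_0\in\mathcal P$ have $\Gamma^+$-marginal $\mu_0^+$, and let $\mu_t^\e$ and
 $\overline\mu_t$ be the solutions of \eqref{FP} and \eqref{FPbar}. For every $T>0$ there are
 $\beta\in\R$, $p\in(0,1)$ and $C>0$ such that
 \begin{equation}\label{rate}
  \sup_{t\le T}\|k_{\mu_t^\e}(\cdot,\emptyset)-k_{\overline\mu_t}\|_\beta\le C\e^p,
  \qquad 0<\e\le1 .
 \end{equation}
 In particular, for every $F\in\mathcal{FP}(\Gamma^+)$,
 \begin{equation}\label{limit}
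  \lim_{\e\to0}\ \sup_{t\le T}\bigg|\int_{\Gamma^2}F(\gamma^+)\,d\mu_t^\e(\gamma)
  -\int_{\Gamma^+}F(\gamma^+)\,d\overline\mu_t(\gamma^+)\bigg|=0 .
 \end{equation}
\end{Theorem}

\begin{Remark}
 Theorem 3.11 of \cite{FK17b} is assertion \eqref{limit}, under a smallness condition on $g$ and
 with $\alpha^-$ restricted to an interval on which $ze^{-\alpha^-}C_\psi(\alpha^-)<1$. For such
 $\alpha^-$ we have $z_t\le e^{\alpha^-}$. Our solutions therefore belong to the uniqueness
 classes of \cite[Theorems 3.1 and 3.8]{FK17b}, and these classes are contained in those of
 Definition \ref{solution}. So the two statements concern the same evolutions. We do not claim
 that the rate in \eqref{rate} is optimal.
\end{Remark}

\section{Proof: Theorems \ref{joint} and \ref{averaged}}
Fix $\e>0$. By Lemma \ref{duality}, the correlation functions $k_t$ of any solution of
\eqref{FP} satisfy
\begin{equation}\label{hierarchy}
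 k_t=k_{\mu_0}+\int_0^tL_\e^\Delta k_s\,ds .
\end{equation}
Relations of this kind are meant for every $t$ and almost every $\eta$, and functions of
$(t,\eta)$ are taken jointly measurable. For $k_t$ such a version is given by the upper limit of
averages over shrinking cubes, because these averages are continuous in $t$.

\subsection{Stability and uniqueness}
\begin{Lemma}\label{stability}
 Let $T>0$ and $\alpha\ge\log\vartheta$. There is $p\in(0,1)$, depending only on $T$, $\alpha$
 and the operator $L_\e^\Delta$, with the following property. If $\delta>0$ and
 \[
  u_t=\int_0^t(L_\e^\Delta u_s+f_s)\,ds,\qquad\|u_t\|_\alpha\le1,\qquad\|f_t\|_\alpha\le\delta
 \]
 for all $t\le T$, then $\sup_{t\le T}\|u_t\|_{\alpha+1}\le e\,(T\delta)^p$.
\end{Lemma}
\begin{proof}
 Write $L_\e^\Delta=-D+A+R$, where
 \[
  D=M+\tfrac\lambda\vartheta|\eta^+|,\qquad
  R=\tfrac\lambda\vartheta|\eta^+|+B+\tfrac1\e L^{\Delta,E}.
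 \]
 By \eqref{S} we have $0\le E^+\le\vartheta D$. By \eqref{bounds} there is $c>0$ such that
 $|Rk|\le c|\eta|e^{\beta|\eta|}\|k\|_\beta$ for both $\beta=\alpha$ and $\beta=\alpha+1$. Put
 $\varphi(t)=\sup_{s\le t}\|u_s\|_{\alpha+1}\le1$ and $\omega(r)=r\log(e/r)$, with
 $\omega(0)=0$. Then
 \begin{align*}
  e^{-(\alpha+1)|\eta|}|Au_s|&\le\vartheta e^{-\alpha-1}D\varphi(s)\le\tfrac12D\varphi(s),\\
  e^{-(\alpha+1)|\eta|}|Ru_s|&\le c|\eta|\min\{\varphi(s),e^{-|\eta|}\}\le c\,\omega(\varphi(s)).
 \end{align*}
 The last step uses $n\min\{r,e^{-n}\}\le\omega(r)$ for $0<r\le1$. This is clear if
 $n\le\log(e/r)$, and for larger $n$ it holds because $ne^{-n}$ decreases on $[1,\infty)$.

 Take the version of $u_t$ given by its integral formula. For almost every $\eta$ it is absolutely
 continuous in $t$, and scalar variation of constants gives
 \[
  u_t=\int_0^te^{-(t-s)D}(Au_s+Ru_s+f_s)\,ds .
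 \]
 Since $\int_0^tDe^{-(t-s)D}ds\le1$, we obtain
 $\varphi(t)\le\frac12\varphi(t)+T\delta+c\int_0^t\omega(\varphi(s))\,ds$. Thus
 \[
  \varphi(t)\le Y(t):=\min\Big\{1,\ 2T\delta+2c\int_0^t\omega(\varphi(s))\,ds\Big\}.
 \]
 The function $Y$ is positive and Lipschitz. As $\omega$ increases on $[0,1]$, we have
 $Y'\le2c\,\omega(Y)$ almost everywhere, so $e^{2ct}\log(e/Y(t))$ is non-decreasing. With
 $p=e^{-2cT}$ this gives $Y(T)\le e\,(Y(0)/e)^p\le e\,(T\delta)^p$.
\end{proof}

Given two solutions of \eqref{FP}, apply the lemma with large $\alpha$ to a small multiple of the
difference of their correlation functions. Here $f=0$, so we may let $\delta\to0$. The
correlation functions agree, and by Proposition \ref{Lenard} so do the states.

\subsection{Evolution in finite volume}
Let $\Lambda$ be a ball. Consider the jump process on $\Gamma_\Lambda^2$ with the rates of
$L_\e$, except that births outside $\Lambda$ are suppressed. Start it from the restriction to
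$\Lambda$ of a configuration with law $\mu_0$, and let $\mu_t^\Lambda$ be its law at time $t$.

The total birth rate is at most $\|a^+\|_{L^1}|\gamma|+z\operatorname{vol}(\Lambda)/\e$, and the
initial number of particles has all moments. By comparison with a linear pure birth process with
immigration, there is no explosion, and the largest number of particles up to any fixed time has
all moments. Dynkin's formula therefore applies to functions of polynomial growth in $|\gamma|$.
If $G\in B_{bs}$ vanishes outside $\Gamma_\Lambda^2$, the suppressed births would not change
$KG$. For such $G$ we get
\begin{equation}\label{Dynkin}
 \langle KG,\mu_t^\Lambda\rangle=\langle KG,\mu_0\rangle
 +\int_0^t\langle L_\e KG,\mu_s^\Lambda\rangle\,ds .
\end{equation}

\begin{Lemma}\label{apriori}
 The state $\mu_t^\Lambda$ has a correlation function $k_t^\Lambda$, and
 $0\le k_t^\Lambda\le w_t$.
\end{Lemma}
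\begin{proof}
 Fix $N$ and let $\Omega=\{\eta\in\Gamma_\Lambda^2:|\eta|\le N\}$. Let $\mathcal G$ be the cone
 of bounded measurable $G\ge0$ that vanish outside $\Omega$. Put
 $c=\sup_\Omega(M+|\eta^-|/\e)$. For $G\in\mathcal G$ define $PG=0$ outside $\Omega$ and, on
 $\Omega$,
 \begin{align*}
  (PG)(\eta)&=\Big(c-M(\eta)-\frac{|\eta^-|}\e\Big)G(\eta)
   +\frac z\e\int G(\eta^+,\eta^-\cup x)\,dx\\
  &\quad+\sum_{y\in\eta^+}\int a^+(x-y)
   \big(G(\eta^+\cup x,\eta^-)+G(\eta^+\setminus y\cup x,\eta^-)\big)dx .
 \end{align*}
 Then $P\mathcal G\subset\mathcal G$, and $\|PG\|_\infty\le c'\|G\|_\infty$ for some $c'$, where
 $\|\cdot\|_\infty$ is the supremum norm.

 In \eqref{LKG} use $m(x,\gamma)\ge m(x,\eta)$ and $e^{-E_\psi}\le1$. When the parent $y$ lies
 outside $\eta^+$, take $(\eta^+\cup y,\eta^-)$ as the new summation variable. This yields
 \[
  L_\e KG\le K(PG-cG)\quad\text{on }\Gamma_\Lambda^2 .
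 \]
 On the other hand, \eqref{IBP} gives
 \begin{align*}
  \pair{PG-cG}{w_t}&\le\int Gw_t\Big[e^{-\alpha^+-\kappa t}E^+-M+\|a^+\|_{L^1}|\eta^+|
   +\frac{|\eta^-|}\e\Big(\frac z{z_t}-1\Big)\Big]d\eta\\
  &\le\pair G{\partial_tw_t}.
 \end{align*}
 The second step uses $e^{-\alpha^+}E^+-M\le\frac\lambda\vartheta|\eta^+|$, which follows from
 \eqref{S}, and $\partial_tz_t=(z-z_t)/\e$.

 Set $\sigma_t(G)=e^{ct}\big(\langle KG,\mu_t^\Lambda\rangle-\pair G{w_t}\big)$. Then
 $\sigma_0(G)\le0$, and the last two displays together with \eqref{Dynkin} show that
 \[
  \sigma_t(G)\le\int_0^t\sigma_s(PG)\,ds,\qquad G\in\mathcal G .
 \]
 By the moment bound, $|\sigma_s(G)|\le C\|G\|_\infty$ for all $s\le t$ and $G\in\mathcal G$.
 Iterating $n$ times gives $\sigma_t(G)\le C\|G\|_\infty(c't)^n/n!$, so $\sigma_t(G)\le0$. As $N$
 is arbitrary, the measure $G\mapsto\langle KG,\mu_t^\Lambda\rangle$, which is carried by
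 $\Gamma_\Lambda^2$, is dominated by $w_t\,d\eta$. Its density is $k_t^\Lambda$.
\end{proof}

\subsection{Global evolution of states}
Let $\Lambda$ run through the centred balls of integer radius. For each $G\in B_{bs}$ and all
large $\Lambda$, Lemma \ref{duality} turns \eqref{Dynkin} into
\begin{equation}\label{finite}
 \pair G{k_t^\Lambda}=\pair G{k_{\mu_0}}+\int_0^t\pair{\widehat G}{k_s^\Lambda}\,ds .
\end{equation}
By Lemma \ref{apriori}, the left side is locally Lipschitz in $t$, uniformly in $\Lambda$. Choose
a countable subset of $B_{bs}$ that is dense in every $L^1(e^{\alpha|\eta|}d\eta)$. The
Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which
$\pair G{k_t^\Lambda}$ converges, locally uniformly in $t$, for each $G$ in this subset. Since
$0\le k_t^\Lambda\le w_t$, density and $L^1$--$L^\infty$ duality provide functions
$0\le k_t\le w_t$ such that
\[
 \pair G{k_t^\Lambda}\longrightarrow\pair G{k_t}\quad\text{locally uniformly in $t$, for every }
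 G\in\Lb .
\]
The hypotheses of Proposition \ref{Lenard} pass to this limit, so $k_t=k_{\mu_t^\e}$ for a state
$\mu_t^\e$ satisfying \eqref{Ruelle}. Passing to the limit in \eqref{finite} gives \eqref{FP}.
The integrand $\langle L_\e KG,\mu_t^\e\rangle=\pair{\widehat G}{k_t}$ is continuous in $t$, by
the same density argument. Theorem \ref{joint} is proved.

\subsection{The averaged equation}\label{onecomp}
Delete the variables $\gamma^-$ and $\eta^-$, together with all terms containing $g$ or $1/\e$,
and replace $m$ by $\overline m$. Then $L_\e$ becomes $\overline L$, and $L_\e^\Delta$ becomes an
operator which we call $\overline L{}^\Delta$. The bounds \eqref{bounds} and \eqref{LS}, Lemma
\ref{duality} and all arguments of this section remain valid word for word. This proves Theorem
\ref{averaged}. It also gives \eqref{hierarchy} and Lemma \ref{stability} for
$\overline L{}^\Delta$. In this case the exponent $p$ does not involve $\e$.

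\section{Proof: Theorem \ref{main}}
Fix $T>0$, let $0<\e\le1$, and write $k_t=k_{\mu_t^\e}$. From here on, constants $C$ do not
depend on $\e$, on $t\in[0,T]$ or on the configuration.

Put $\zeta=e^{\alpha_*^-}$ and $\alpha=\max\{\alpha^++\kappa T,\alpha^-,\alpha_*^-\}$. By
\eqref{E} we have $z<\zeta$. Choose $\tau\ge0$ with $e^{\alpha^--\tau}\le\zeta-z$, so that
$z_t\le\zeta$ for $t\ge\e\tau$. Then \eqref{Ruelle} gives
\begin{equation}\label{uniform}
 \|k_t\|_\alpha\le C_0\quad(0\le t\le T),\qquad
 k_t(\eta)\le C_0e^{\alpha|\eta^+|}\zeta^{|\eta^-|}\quad(\e\tau\le t\le T).
\end{equation}

\subsection{The time-integrated environment}
\begin{Lemma}\label{fast}
 For every $t\le T$ and almost every $(\eta^+,y)$,
 \[
  \bigg|\int_0^t\big(k_s(\eta^+,\{y\})-\rho\,k_s(\eta^+,\emptyset)\big)ds\bigg|
  \le C\e\,(1+|\eta^+|)^2e^{\alpha|\eta^+|}.
 \]
\end{Lemma}
\begin{proof}
 By \eqref{uniform}, the times $s\le\e\tau$ contribute at most $C\e e^{\alpha|\eta^+|}$. So let
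 $t>\e\tau$ and put $I=\int_{\e\tau}^tk_s\,ds$. By Fubini's theorem, \eqref{hierarchy} gives
 \[
  L^{\Delta,E}I=\e\big(k_t-k_{\e\tau}-L^{\Delta,S}I\big).
 \]
 Let $W(\eta)=(1+|\eta^+|)^2e^{\alpha|\eta^+|}\zeta^{|\eta^-|}$. If $\eta^-\ne\emptyset$, then
 $1+|\eta^+||\eta|\le(1+|\eta^+|)^2|\eta^-|$. For such $\eta$, the bounds \eqref{uniform} and
 \eqref{LS} therefore give $|L^{\Delta,E}I|\le C\e|\eta^-|W$.

 Now set
 \[
  v(\eta)=I(\eta)-I(\eta^+,\emptyset)\kinv(\eta^-),\qquad V=\esssup_\eta\frac{|v(\eta)|}{W(\eta)}.
 \]
 Proposition \ref{Gibbs} and $z<\zeta$ show that $V<\infty$, that $v(\eta^+,\emptyset)=0$, and
 that $L^{\Delta,E}v=L^{\Delta,E}I$. Since $Q$ acts on $\eta^-$ alone, \eqref{bounds} gives
 $|Qv|\le qV|\eta^-|W$. Hence, for $\eta^-\ne\emptyset$,
 \[
  |\eta^-|\,|v|=|Qv-L^{\Delta,E}I|\le(qV+C\e)|\eta^-|W .
 \]
 It follows that $V\le qV+C\e$, that is, $V\le C\e/(1-q)$. Take $\eta^-=\{y\}$.
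\end{proof}

\subsection{Convergence of the marginal}
Let $r_t=k_t(\cdot,\emptyset)$. At $\eta^-=\emptyset$ the term $L^{\Delta,E}k_s$ vanishes, and
\eqref{hierarchy} reads
\[
 r_t=k_{\mu_0^+}+\int_0^t\overline L{}^\Delta r_s\,ds+h_t,
\]
where
\[
 h_t(\eta^+)=-g\sum_{x\in\eta^+}\int_{\R^d}b^-(x-y)
 \int_0^t\big(k_s(\eta^+,\{y\})-\rho\,k_s(\eta^+,\emptyset)\big)ds\,dy .
\]
Any polynomial in $|\eta^+|$ is bounded by $Ce^{|\eta^+|}$. So Lemma \ref{fast} gives
$\|h_t\|_{\alpha+1}\le C\e$, and then \eqref{LS} gives
$\|\overline L{}^\Delta h_t\|_{\alpha+2}\le C\e$.

The function $k_{\overline\mu_t}$ solves the same equation as $r_t$, without $h_t$, and the
one-component form of \eqref{Ruelle} gives $\|k_{\overline\mu_t}\|_\alpha\le C_0$. Therefore
$u_t=r_t-k_{\overline\mu_t}-h_t$ satisfies
\[
 u_t=\int_0^t\big(\overline L{}^\Delta u_s+\overline L{}^\Delta h_s\big)ds,\qquad
 \|u_t\|_{\alpha+2}\le C .
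\]
Apply Lemma \ref{stability} for $\overline L{}^\Delta$ (see Section \ref{onecomp}) to $u/C$, with
$\alpha+2$ in place of $\alpha$. It gives $\|u_t\|_{\alpha+3}\le C\e^p$ for all $t\le T$, with $p$
independent of $\e$. Adding $h_t$ proves \eqref{rate} with $\beta=\alpha+3$.

Finally, for $F=KG\in\mathcal{FP}(\Gamma^+)$, the absolute value in \eqref{limit} equals
\[
 |\pair G{r_t-k_{\overline\mu_t}}|
 \le C\e^p\int_{\Gamma_0^+}|G(\eta^+)|e^{\beta|\eta^+|}d\eta^+ .
\]
This proves \eqref{limit}, and with it Theorem \ref{main}.\qed

\begin{footnotesize}
\begin{thebibliography}{FKO13}

\bibitem[FK17a]{FK17a} M.~Friesen and Yu.~Kondratiev.
Stochastic averaging principle for spatial Markov evolutions in the continuum.
arXiv:1702.03512, 2017.

\bibitem[FK17b]{FK17b} M.~Friesen and Yu.~Kondratiev.
Stochastic averaging for a spatial population model in random environment.
arXiv:1712.03413, 2017.

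\bibitem[FKO13]{FKO13} D.~Finkelshtein, Yu.~Kondratiev and M.~J.~Oliveira.
Markov evolutions and hierarchical equations in the continuum. II: Multicomponent systems.
\emph{Rep. Math. Phys.}, 71:123--148, 2013.

\bibitem[Fri16]{Fri16} M.~Friesen.
Linear evolution equations in scales of Banach spaces. arXiv:1608.03138, 2016.

\bibitem[Jan19]{Jan19} S.~Jansen.
Cluster expansions for Gibbs point processes. \emph{Adv. Appl. Probab.}, 51:1129--1178, 2019.

\bibitem[KK02]{KK02} Yu.~Kondratiev and T.~Kuna.
Harmonic analysis on configuration space. I. General theory.
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 5:201--233, 2002.

\bibitem[KK15]{KK15} Yu.~Kondratiev and Yu.~Kozitsky.
The microscopic dynamics of a spatial ecological model. arXiv:1507.07517, 2015.

\bibitem[KO03]{KO03} Yu.~Kondratiev and M.~J.~Oliveira.
Invariant measures for Glauber dynamics of continuous systems. arXiv:math-ph/0307050, 2003.

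\bibitem[Kur73]{Kur73} T.~G.~Kurtz.
A limit theorem for perturbed operator semigroups with applications to random evolutions.
\emph{J. Funct. Anal.}, 12:55--67, 1973.

\bibitem[Kur92]{Kur92} T.~G.~Kurtz.
Averaging for martingale problems and stochastic approximation.
In \emph{Applied Stochastic Analysis}, Lect. Notes Control Inf. Sci. 177, pages 186--209.
Springer, 1992.

\bibitem[Len73]{Len73} A.~Lenard.
Correlation functions and the uniqueness of the state in classical statistical mechanics.
\emph{Comm. Math. Phys.}, 30:35--44, 1973.

\bibitem[Len75]{Len75} A.~Lenard.
States of classical statistical mechanical systems of infinitely many particles. II.
\emph{Arch. Rational Mech. Anal.}, 59:241--256, 1975.

\bibitem[Osg98]{Osg98} W.~F.~Osgood.
Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der
Cauchy-Lipschitz'schen Bedingung. \emph{Monatsh. Math. Phys.}, 9:331--345, 1898.

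\bibitem[Rue69]{Rue69} D.~Ruelle.
\emph{Statistical Mechanics: Rigorous Results}. Benjamin, New York, 1969.

\bibitem[Rue70]{Rue70} D.~Ruelle.
Superstable interactions in classical statistical mechanics.
\emph{Comm. Math. Phys.}, 18:127--159, 1970.

\bibitem[Yud63]{Yud63} V.~I.~Yudovich.
Non-stationary flow of an ideal incompressible liquid.
\emph{USSR Comput. Math. Math. Phys.}, 3:1407--1456, 1963.

\end{thebibliography}
\end{footnotesize}

\end{document}
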